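\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}[condition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{prop}[condition]{Proposition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Exp{\mathbb{E}}
\newcommand\Cb{\mathbb{C}}
\newcommand\ind{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\weak{\rightsquigarrow}
\newcommand\bu{\bm{u}}
\newcommand\bv{\bm{v}}
\newcommand\bw{\bm{w}}
\newcommand\bx{\bm{x}}
\newcommand\by{\bm{y}}
\newcommand\mix{\alpha^{[\bm{X}]}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of weighted weak convergence\\ of the empirical copula process}
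\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many rank-based statistics are integrals of the empirical copula against measures with infinite mass near the boundary of the unit cube. Their analysis calls for limit theorems in weighted supremum norms, such as the one obtained by Berghaus, B\"ucher and Volgushev for exponentially alpha-mixing time series. We give a short and self-contained proof of their theorem, in every dimension and for the full range of weights. An integral representation reduces the problem to a single increment inequality, which applies both in the interior of the cube and at its boundary. No results on weighted empirical or quantile processes are needed, and the proof also yields a rate for the weighted remainder.
\end{abstract}

\section{Introduction}

How much can be deduced from a functional limit theorem depends on the norm in which it holds. Uniform convergence on $[0,1]$, for example, gives no control of $\int_0^1 f(s)s^{-1}\,\mathrm ds$, while uniform convergence of $f(s)/s^\omega$ for some $\omega>0$ does. Integrals of this type occur in Anderson--Darling statistics, in rank statistics with unbounded scores and in estimators of extreme-value copulas \citep{GenSeg09}.

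For the ordinary empirical process of a mixing sequence, weighted limit theorems can be found in \cite{ShaYu96} and, for multivariate observations, in \cite{DedKroMerWen26}. The unweighted theory of the empirical copula process $\hat\Cb_n$ is developed in \cite{FerRadWeg04}, \cite{Seg12} and \cite{BucVol13}, among others, and weights that vanish on the lower faces of the cube go back to \cite{Rus76}. The limit of $\hat\Cb_n$ also vanishes wherever all but one of the coordinates equal~$1$. \cite{BerBucVol17} proved that one may divide by $g^\omega$ for any $\omega<1/2$, where $g$ is the distance to the union of both kinds of faces. Their result underlies the weighted theory of the empirical beta copula \citep{BerSeg18} and of subsampling \citep{KojSte19}.

To our knowledge, the original proof is the only one available. It has three probabilistic inputs: a bound on the oscillations of the ordinary empirical process, derived with the cumulant techniques of \cite{KleVolDetHal16}; the weighted empirical process theorem of \cite{ShaYu96}; and the weighted quantile process theorem of \cite{CsoYu96}. The cube is then divided into several regions depending on $n$. Separate expansions are carried out in these regions and for the two kinds of faces, once for $\hat\Cb_n$ and once for its linearization $\bar\Cb_n$.

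The purpose of the present paper is to replace this analysis by one inequality. We write both processes in terms of a function $\Gamma_n$ of two points of the cube. The process $\bar\Cb_n$ is the restriction of $\Gamma_n$ to the diagonal, and $\hat\Cb_n$ is, up to a rounding error, an average of $\Gamma_n$ along a short segment. The function $\Gamma_n$ vanishes on the faces just described and satisfies a H\"older-type inequality. Comparing the segment with the diagonal shows that $\hat\Cb_n-\bar\Cb_n$ is uniformly small. Comparing it with the nearest face shows that $\hat\Cb_n-\bar\Cb_n$ is small where $g$ is small. A weighted geometric mean of these two bounds gives the weighted approximation.

Of the three inputs above, only an oscillation bound remains, and we prove it directly. Apart from the general theory of weak convergence, we cite only two textbook facts on bounded mixing variables: the covariance inequality and the central limit theorem.

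Several ingredients are borrowed. Expanding $C$ between a point and its vector of empirical quantiles is the usual route to the representation of \cite{Stu84}; see \cite{Seg12}, of whose Lemma~4.3 our Lemma~\ref{lem:lip} is a variant. The oscillation modulus with a cut-off at distance $1/n$, and its use for controlling ties, come from \cite{BerBucVol17}. The moment bound and the dyadic chaining in Section~\ref{subsec:mixing} are classical. Our contribution is the argument of Section~\ref{subsec:general}, which shows that the oscillation bound alone controls the behavior at the boundary.

The paper is organized as follows. Section~\ref{sec:weighted} fixes the notation and states the theorem. Section~\ref{sec:proofs} contains the proof, and two elementary auxiliary results are proved in Section~\ref{sec:aux}. For statistical applications we refer to Section~3 of \cite{BerBucVol17}, whose results we cite by their numbers in the arXiv version.

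\section{Weighted empirical copula processes}\label{sec:weighted}

Let $d\ge2$, and let $(\bm X_i)_{i\in\Z}$ be a strictly stationary sequence of $d$-dimensional random vectors with continuous marginal distribution functions $F_1,\dots,F_d$. Put $U_{ij}=F_j(X_{ij})$. The distribution function of $\bm U_i=(U_{i1},\dots,U_{id})$ is the copula $C$. With $F_{nj}$ the empirical distribution function of $X_{1j},\dots,X_{nj}$, the pseudo-observations are $\hat U_{ij}=nF_{nj}(X_{ij})/(n+1)$. Ties are allowed. For $\bu\in[0,1]^d$, set
\begin{align*}
\hat C_n(\bu)&=\frac1n\sum_{i=1}^n\ind(\hat{\bm U}_i\le\bu),
&\hat\Cb_n(\bu)&=\sqrt n\{\hat C_n(\bu)-C(\bu)\},\\
G_n(\bu)&=\frac1n\sum_{i=1}^n\ind(\bm U_i\le\bu),
&\alpha_n(\bu)&=\sqrt n\{G_n(\bu)-C(\bu)\}.
\end{align*}
The weights are powers of
\[
g(\bu)=\min_{1\le j\le d}\Big\{u_j\wedge\max_{k\ne j}(1-u_k)\Big\}.
\]
We write $g_\omega=g^\omega$ and $\tilde g_\omega=g_\omega+\ind(g=0)$. The smoothness assumption is that of \cite{Seg12}, with $V_j=\{\bu\in[0,1]^d:0<u_j<1\}$.

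\begin{condition}\label{cond:2nd}
For all $j,k\in\{1,\dots,d\}$, the derivative $\dot C_j=\partial C/\partial u_j$ exists and is continuous on $V_j$, and $\ddot C_{jk}=\partial^2C/\partial u_j\partial u_k$ exists and is continuous on $V_j\cap V_k$. For some constant $K$,
\[
|\ddot C_{jk}(\bu)|\le K\min\Big\{\frac1{u_j(1-u_j)},\frac1{u_k(1-u_k)}\Big\},\qquad \bu\in V_j\cap V_k.
\]
\end{condition}

If $u_j\in\{0,1\}$, then $\dot C_j(\bu)$ denotes the upper limit of the one-sided difference quotients. With $|\cdot|$ denoting the maximum norm, every copula satisfies
\begin{equation}\label{eq:lipC}
0\le\dot C_j\le1,\qquad |C(\bu)-C(\bv)|\le d\,|\bu-\bv|.
\end{equation}
Let $\bu^{(j)}=(1,\dots,1,u_j,1,\dots,1)$. The linearization of $\hat\Cb_n$ is
\[
\bar\Cb_n(\bu)=\alpha_n(\bu)-\sum_{j=1}^d\dot C_j(\bu)\,\alpha_n(\bu^{(j)}).
\]
Finally, for $k\ge1$, the mixing coefficient $\mix(k)$ is the supremum of $|\Prob(A\cap B)-\Prob(A)\Prob(B)|$ over $A\in\sigma(\bm X_i:i\le0)$ and $B\in\sigma(\bm X_i:i\ge k)$. We put $\mix(0)=1$.

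\begin{theorem}[Weighted weak convergence]\label{theo:main}
Assume Condition~\ref{cond:2nd} and that $\mix(k)=O(a^k)$ for some $a\in(0,1)$. Let $c\in(0,1)$ and $\omega\in(0,1/2)$. Then, for every $\eps>0$,
\begin{equation}\label{eq:main}
\sup_{\bu:\,g(\bu)\ge c/n}\frac{|\hat\Cb_n(\bu)-\bar\Cb_n(\bu)|}{g_\omega(\bu)}=O_P\big(n^{-1/4+\omega/2+\eps}\big).
\end{equation}
In particular, the supremum over the smaller set $[c/n,1-c/n]^d$ is $o_P(1)$. Furthermore, $\bar\Cb_n/\tilde g_\omega\weak\Cb_C/\tilde g_\omega$ in $(\ell^\infty([0,1]^d),\|\cdot\|_\infty)$. Here
\[
\Cb_C(\bu)=\alpha_C(\bu)-\sum_{j=1}^d\dot C_j(\bu)\,\alpha_C(\bu^{(j)}),
\]
and $\alpha_C$ is a tight, centered Gaussian process with
\begin{equation}\label{eq:cov}
\Cov\{\alpha_C(\bu),\alpha_C(\bv)\}=\sum_{i\in\Z}\Cov\{\ind(\bm U_0\le\bu),\ind(\bm U_i\le\bv)\}.
\end{equation}
\end{theorem}

This is Theorem~2.2 of \cite{BerBucVol17}, with the rate in \eqref{eq:main} added. That the domain can be enlarged to $\{g\ge c/n\}$ was observed by \cite{BerSeg18}.

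\section{Proofs}\label{sec:proofs}

We write $A\lesssim B$ if $A$ is at most a constant times $B$. The constant may depend on $d$, $K$, $c$, the mixing coefficients and the exponents under consideration, but not on $n$, the sample or any other variable. Probabilities are outer probabilities where necessary.

Let $G_{nj}$ be the $j$th margin of $G_n$. Almost surely, $0<U_{ij}<1$ and $X_{ij}$ is the $U_{ij}$-quantile of $F_j$, for all $i$ and $j$. We discard the exceptional null set, so that $\hat U_{ij}=nG_{nj}(U_{ij})/(n+1)$.

\subsection{Proof of Theorem~\ref{theo:main}}

Serial dependence enters only through the following two properties of $\alpha_n$. The first depends on a parameter $\mu\in(0,1/2)$.

\begin{condition}\label{cond:holder}
As $n\to\infty$,
\[
H_n:=\sup_{\bu,\bv\in[0,1]^d}\frac{|\alpha_n(\bu)-\alpha_n(\bv)|}{(|\bu-\bv|\vee n^{-1})^\mu}=O_P(1).
\]
\end{condition}

\begin{condition}\label{cond:weak}
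There is a tight process $\alpha_C$ such that $\alpha_n\weak\alpha_C$ in $\ell^\infty([0,1]^d)$.
\end{condition}

\begin{prop}\label{prop:mixing}
If $\mix(k)=O(a^k)$ for some $a\in(0,1)$, then Condition~\ref{cond:holder} holds for every $\mu\in(0,1/2)$, and Condition~\ref{cond:weak} holds with a centered Gaussian limit satisfying \eqref{eq:cov}.
\end{prop}

\begin{theorem}\label{theo:general}
Assume Condition~\ref{cond:2nd}, and Condition~\ref{cond:holder} for some $\mu\in(0,1/2)$. Put $\kappa=\mu/\{2(1-\mu)\}$, so that $\kappa<\mu$. For $c\in(0,1)$ and $\omega\in(0,\kappa)$,
\[
\sup_{\bu:\,g(\bu)\ge c/n}\frac{|\hat\Cb_n(\bu)-\bar\Cb_n(\bu)|}{g_\omega(\bu)}=O_P\big(n^{-(\mu/2)(1-\omega/\kappa)}\big).
\]
If Condition~\ref{cond:weak} holds as well, then $\bar\Cb_n/\tilde g_\omega\weak\Cb_C/\tilde g_\omega$ in $\ell^\infty([0,1]^d)$ for every $\omega\in(0,\mu)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
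As $\mu\uparrow1/2$, we have $\kappa\to1/2$ and $(\mu/2)(1-\omega/\kappa)\to1/4-\omega/2$. Apply Proposition~\ref{prop:mixing} and Theorem~\ref{theo:general} with $\mu$ close to $1/2$.
\end{proof}

\begin{remark}
Theorem~\ref{theo:general} also contains the abstract Theorem~4.5 of \cite{BerBucVol17}, and shows that their Condition~4.3, on weighted empirical and quantile processes, can be dropped. Indeed, let $H_n(\delta)$ be the supremum in Condition~\ref{cond:holder} restricted to $|\bu-\bv|\le\delta$. Their Condition~4.1 requires $H_n(\delta)=o_P(1)$ along every sequence $\delta=\delta(n)\to0$, for all $\mu<\theta_1$. By a diagonal argument, $\limsup_n\Prob\{H_n(\delta)>1\}\to0$ as $\delta\downarrow0$. Cutting segments into equal pieces gives $H_n\le\lceil1/\delta\rceil H_n(\delta)$. Hence Condition~\ref{cond:holder} holds for all $\mu<\theta_1$.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:mixing}}\label{subsec:mixing}

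We use the following two facts \citep[Theorems~17.2.1 and~18.5.4]{IbrLin71}.
\begin{itemize}
\item[(I1)] If $\xi$ is $\sigma(\bm X_i:i\le m)$-measurable, $\eta$ is $\sigma(\bm X_i:i\ge m+k)$-measurable and $|\xi|,|\eta|\le1$, then $|\Cov(\xi,\eta)|\le4\mix(k)$.
\item[(I2)] If $(Z_i)$ is a bounded, centered, strictly stationary sequence with summable alpha-mixing coefficients, then $n^{-1/2}\sum_{i=1}^nZ_i$ converges weakly to the centered, possibly degenerate, normal law with variance $\sum_{i\in\Z}\Cov(Z_0,Z_i)$.
\end{itemize}
The next lemma is a known inequality of Doukhan--Portal type; see \cite{AndPol94} and \cite{DouLou99}. For completeness we include the standard proof, which splits a product at the largest gap between its indices.

\begin{lemma}\label{lem:moment}
Assume the mixing rate of Proposition~\ref{prop:mixing}. Let $\nu\in(0,1/2)$ and let $p\ge2$ be an even integer. If $h\in[1/n,1]$ and $B$ is a Borel set with $\Prob(\bm U_1\in B)\le h$, then the variables $Y_i=\ind(\bm U_i\in B)-\Prob(\bm U_i\in B)$ satisfy
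\[
\Exp\Big(n^{-1/2}\sum_{i=1}^nY_i\Big)^p\lesssim h^{\nu p}.
\]
\end{lemma}

\begin{proof}
Put $s=nh^{2\nu}\ge1$ and
\[
A_q=\sum_{1\le i_1\le\dots\le i_q\le n}|\Exp(Y_{i_1}\cdots Y_{i_q})|,
\]
so that $A_1=0$. For $q\ge2$, split each product at a largest gap $k=i_{m+1}-i_m$ into $\xi=Y_{i_1}\cdots Y_{i_m}$ and $\eta=Y_{i_{m+1}}\cdots Y_{i_q}$. Then $|\Exp\xi\eta|\le|\Exp\xi||\Exp\eta|+|\Cov(\xi,\eta)|$. Since $|\xi|,|\eta|\le1$ and $\Exp|\xi|\le2h$, (I1) gives
\[
|\Cov(\xi,\eta)|\le4\{h\wedge\mix(k)\}\le4h^{2\nu}\mix(k)^{1-2\nu}.
\]
At most $n(k+1)^{q-1}$ tuples have largest gap $k$. Therefore
\[
A_q\le\sum_{m=1}^{q-1}A_mA_{q-m}+4s\sum_{k\ge0}(k+1)^{q-1}\mix(k)^{1-2\nu}.
\]
The series converges and $s\le s^{q/2}$, so $A_q\lesssim s^{q/2}$ for $q\le p$ by induction. It remains to note that $\Exp(\sum_iY_i)^p\le p!\,A_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixing}]
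Choose $\nu\in(\mu,1/2)$ and an even $p$ with $\nu-d/p>\mu$, and define the integer $N$ by $2^N\le n<2^{N+1}$. For $0\le k\le N$, let $\Delta_k$ be the largest absolute increment of $\alpha_n$ along an edge of the grid $\{0,2^{-k},\dots,1\}^d$. There are $O(2^{kd})$ edges, and Lemma~\ref{lem:moment} applies to each increment with $h=2^{-k}$. Bounding $\Delta_k^p$ by the sum of the $p$th powers of the increments gives $\Exp\Delta_k\lesssim2^{k(d/p-\nu)}$. Hence
\[
S_n:=\sum_{k=0}^N2^{k\mu}\Delta_k\quad\text{satisfies}\quad\sup_n\Exp S_n<\infty.
\]

Let $\bu_{[k]}$ be $\bu$ rounded down to the $k$th grid. Two points of this grid at distance at most $2^{-k}$ are joined by at most $d$ edges, so $|\alpha_n(\bu_{[k]})-\alpha_n(\bu_{[k-1]})|\le d\Delta_k$. At the finest level, $\bu$ lies between $\bu_{[N]}$ and the point obtained by rounding up. Monotonicity of $G_n$ and $C$, together with \eqref{eq:lipC}, therefore gives
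\[
|\alpha_n(\bu)-\alpha_n(\bu_{[N]})|\le d\Delta_N+d\sqrt n\,2^{-N}\le d\Delta_N+2dn^{-1/2}.
\]
Given $\bu$ and $\bv$, take the largest $\ell\in\{0,\dots,N\}$ with $|\bu-\bv|\le2^{-\ell}$. Then $2^{-\ell}\le2(|\bu-\bv|\vee n^{-1})$ and $|\bu_{[\ell]}-\bv_{[\ell]}|\le2^{-\ell}$. Telescoping from level $\ell$ to level $N$ yields
\[
|\alpha_n(\bu)-\alpha_n(\bv)|\le4d\Big(\sum_{k=\ell}^N\Delta_k+n^{-1/2}\Big)\le4d\,(2^{-\ell\mu}S_n+n^{-\mu}).
\]
Thus $H_n\le8d(S_n+1)=O_P(1)$, which is Condition~\ref{cond:holder}.

In particular, $\alpha_n$ is asymptotically uniformly equicontinuous in probability. By (I2) and the Cram\'er--Wold device, its finite-dimensional distributions converge to centered normal laws with covariances \eqref{eq:cov}. These two properties imply Condition~\ref{cond:weak} \citep[Theorems~1.5.4 and~1.5.7]{VanWel96}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:general}}\label{subsec:general}

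Conditions~\ref{cond:2nd} and~\ref{cond:holder} are in force throughout this section. Let $\rho(s)=s\wedge(1-s)$, and put
\[
\delta_n(\bu,\bv)=
\begin{cases}
|\bu-\bv|&\text{if }v_j\in\{0,u_j,1\}\text{ for all }j,\\
|\bu-\bv|\vee n^{-1}&\text{otherwise.}
\end{cases}
\]
In other words, the cut-off at $1/n$ is omitted when $\bv$ is a projection of $\bu$ onto a face. By Lemma~\ref{lem:faces} below, there are finite random variables $M_n\ge1$ with $M_n=O_P(1)$ such that, for all $\bu,\bv\in[0,1]^d$ and all $j$,
\begin{equation}\label{eq:M}
|\alpha_n(\bu)-\alpha_n(\bv)|\le M_n\delta_n(\bu,\bv)^\mu,\qquad|\alpha_n(\bv^{(j)})|\le M_n\rho(v_j)^\mu.
\end{equation}
The three lemmas of this section are deterministic consequences of \eqref{eq:M}. Define
\[
\Gamma_n(\bv,\bx)=\alpha_n(\bv)-\sum_{j=1}^d\dot C_j(\bx)\,\alpha_n(\bv^{(j)}),\qquad\bv,\bx\in[0,1]^d,
\]
so that $\bar\Cb_n(\bu)=\Gamma_n(\bu,\bu)$. For given points $\bv$ and $\bw$, we write $\bx(t)=(1-t)\bv+t\bw$.

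\begin{lemma}\label{lem:rep}
For every $\bu\in[0,1]^d$ there are $\bv,\bw\in[0,1]^d$ such that
\begin{gather}
|w_j-u_j|\le M_nn^{-1/2-\mu},\qquad|w_j-v_j|\le M_nn^{-1/2}\rho(v_j)^\mu\qquad\text{for all }j,\label{eq:vw}\\
\Big|\hat\Cb_n(\bu)-\int_0^1\Gamma_n\{\bv,\bx(t)\}\,\mathrm dt\Big|\le dM_nn^{-\mu}.\label{eq:rep}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:incr}
For all $\bv,\bw,\bv',\bx'\in[0,1]^d$ and $t\in[0,1)$,
\[
|\Gamma_n\{\bv,\bx(t)\}-\Gamma_n(\bv',\bx')|\lesssim\frac{M_n}{(1-t)^\mu}\big\{\delta_n(\bv,\bv')\vee|\bx(t)-\bx'|\big\}^\mu.
\]
\end{lemma}

\begin{lemma}\label{lem:three}
For all $\bu\in[0,1]^d$,
\begin{align}
|\hat\Cb_n(\bu)-\bar\Cb_n(\bu)|&\lesssim M_n^2n^{-\mu/2},\label{eq:a}\\
|\bar\Cb_n(\bu)|&\lesssim M_n\,g(\bu)^\mu,\label{eq:b}\\
|\hat\Cb_n(\bu)|&\lesssim M_n^2\{g(\bu)^\mu+n^{-\kappa}\}.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
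On $\{g\ge c/n\}$ we have $g^\mu+n^{-\kappa}\lesssim g^\kappa$. On this set, Lemma~\ref{lem:three} therefore gives
\[
|\hat\Cb_n-\bar\Cb_n|\lesssim M_n^2\min(g^\kappa,n^{-\mu/2})\le M_n^2\,g^\omega\,n^{-(\mu/2)(1-\omega/\kappa)},
\]
which is the first assertion.

Now assume Condition~\ref{cond:weak} and let $\omega\in(0,\mu)$. Since $\bar\Cb_n$ is the image of $\alpha_n$ under a fixed bounded linear map, $\bar\Cb_n\weak\Cb_C$. Consider the map $\phi(f)=f/\tilde g_\omega$ and the closed sets $B_m=\{f\in\ell^\infty([0,1]^d):|f|\le mg^\mu\}$, $m\ge1$. On $B_m$, the map $\phi$ takes values in $\ell^\infty([0,1]^d)$ and is continuous, because
\[
\|\phi(f)-\phi(f')\|_\infty\le(2m)^{\omega/\mu}\|f-f'\|_\infty^{1-\omega/\mu},\qquad f,f'\in B_m.
\]
By \eqref{eq:b}, $\bar\Cb_n\in\bigcup_mB_m$, and $\eps_m:=\limsup_n\Prob(\bar\Cb_n\notin B_m)\to0$ as $m\to\infty$. The portmanteau theorem \citep[Theorem~1.3.4]{VanWel96} gives $\Prob(\Cb_C\in B_m)\ge1-\eps_m$. Hence $\Cb_C\in\bigcup_mB_m$ almost surely, and $\phi(\Cb_C)$ is a Borel random element of $\ell^\infty([0,1]^d)$. If $A$ is closed, then so is $B_m\cap\phi^{-1}(A)$, and the same theorem gives
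\[
\limsup_n\Prob\{\phi(\bar\Cb_n)\in A\}\le\Prob\{\phi(\Cb_C)\in A\}+\eps_m.
\]
Letting $m\to\infty$ proves $\phi(\bar\Cb_n)\weak\phi(\Cb_C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Let $v_j$ be the largest $U_{ij}$, $i\le n$, for which $\hat U_{ij}\le u_j$, with $v_j=0$ if there is none. Then $\hat U_{ij}\le u_j$ if and only if $U_{ij}\le v_j$, so $\hat C_n(\bu)=G_n(\bv)$. Put $w_j=G_{nj}(v_j)$. Then
\begin{equation}\label{eq:exact}
\sqrt n\,(w_j-v_j)=\alpha_n(\bv^{(j)}),
\end{equation}
and the second bound in \eqref{eq:vw} follows from \eqref{eq:M}.

By construction, $w_j$ is the largest value of $G_{nj}$ not exceeding $(1+1/n)u_j$. If $J\ge1/n$ is the largest jump of $G_{nj}$, it follows that $u_j-J\le w_j\le u_j+1/n$. Since $\sqrt nJ$ is a jump of $\alpha_n$, \eqref{eq:M} gives $\sqrt nJ\le M_nn^{-\mu}$. This proves the first bound in \eqref{eq:vw}.

The function $t\mapsto C\{\bx(t)\}$ is Lipschitz. The chain rule applies to it on $(0,1)$, because there every coordinate of $\bx(t)$ is either constant or lies in $(0,1)$. Using \eqref{eq:exact}, we obtain the identity
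\begin{align*}
\sqrt n\{\hat C_n(\bu)-C(\bw)\}&=\alpha_n(\bv)-\sqrt n\{C(\bw)-C(\bv)\}\\
&=\alpha_n(\bv)-\sum_{j=1}^d\alpha_n(\bv^{(j)})\int_0^1\dot C_j\{\bx(t)\}\,\mathrm dt=\int_0^1\Gamma_n\{\bv,\bx(t)\}\,\mathrm dt.
\end{align*}
By \eqref{eq:lipC} and \eqref{eq:vw}, replacing $C(\bw)$ by $C(\bu)$ changes the left-hand side by at most $dM_nn^{-\mu}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:incr}]
Write $\bx=\bx(t)$ and $D_j=|\dot C_j(\bx)-\dot C_j(\bx')|$. We have $0\le\dot C_j\le1$ and $\delta_n(\bv^{(j)},\bv'^{(j)})\le\delta_n(\bv,\bv')$, so \eqref{eq:M} yields
\[
|\Gamma_n(\bv,\bx)-\Gamma_n(\bv',\bx')|\le(d+1)M_n\delta_n(\bv,\bv')^\mu+M_n\sum_{j=1}^d\rho(v_j)^\mu D_j.
\]
As $\rho$ is concave and nonnegative, $(1-t)\rho(v_j)\le\rho(x_j)$. Since $D_j\le1$, Lemma~\ref{lem:lip} now gives
\[
\rho(v_j)^\mu D_j\le\{\rho(v_j)D_j\}^\mu\le\Big\{\frac{\rho(x_j)D_j}{1-t}\Big\}^\mu\lesssim\frac{|\bx-\bx'|^\mu}{(1-t)^\mu}.\qedhere
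\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Fix $\bu$, take $\bv$ and $\bw$ from Lemma~\ref{lem:rep}, and note that $\int_0^1(1-t)^{-\mu}\,\mathrm dt\le2$. Each of the three bounds is one application of Lemma~\ref{lem:incr}.

\medskip\noindent
\textit{Proof of \eqref{eq:a}.} By \eqref{eq:vw}, both $\delta_n(\bv,\bu)$ and $|\bx(t)-\bu|$ are at most $2M_nn^{-1/2}$. Apply Lemma~\ref{lem:incr} with $\bv'=\bx'=\bu$, integrate over $t$ and use \eqref{eq:rep}.

\medskip\noindent
\textit{Proof of \eqref{eq:b}.} Consider the $2d$ projections $\pi$ of the cube which, for some $k$, either set the $k$th coordinate to $0$ or set all other coordinates to $1$. By definition, $g(\bu)=\min_\pi|\bu-\pi\bu|$. Moreover,
\begin{equation}\label{eq:zero}
\Gamma_n(\pi\by,\pi\by')=0\qquad\text{for all }\by,\by'\in[0,1]^d.
\end{equation}
Indeed, on the face $\{y_k=0\}$ the function $\alpha_n$ vanishes, and so does $\dot C_j$ for $j\ne k$. If instead $\pi\by=\by^{(k)}$, then \eqref{eq:zero} follows from $\dot C_k(\by'^{(k)})=1$ and $\alpha_n(1,\dots,1)=0$.

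From now on, fix $\pi$ with $|\bu-\pi\bu|=g(\bu)$. Then $\delta_n(\bu,\pi\bu)=g(\bu)$. Lemma~\ref{lem:incr} with $t=0$, applied to $\Gamma_n(\bu,\bu)-\Gamma_n(\pi\bu,\pi\bu)$, gives \eqref{eq:b}.

\medskip\noindent
\textit{Proof of \eqref{eq:c}.} Put $r=|\bv-\pi\bv|\vee|\bw-\pi\bw|\vee n^{-1}$. Since $\pi$ is affine, $|\bx(t)-\pi\bx(t)|\le r$. Apply Lemma~\ref{lem:incr} with $\bv'=\pi\bv$ and $\bx'=\pi\bx(t)$. Together with \eqref{eq:zero} and \eqref{eq:rep}, this yields
\[
|\hat\Cb_n(\bu)|\lesssim M_nr^\mu.
\]
It remains to bound $r$. For each coordinate $j$ that $\pi$ sets to $0$ or $1$, we have $\rho(v_j)\le r$. By \eqref{eq:vw} and $r\ge1/n$, each of $|w_j-u_j|$, $|w_j-v_j|$ and $1/n$ is then at most $M_nn^{-1/2}r^\mu$. The triangle inequality gives
\[
r\le g(\bu)+2M_nn^{-1/2}r^\mu.
\]
So either $r\le2g(\bu)$ or $r^{1-\mu}\le4M_nn^{-1/2}$. In both cases $r^\mu\le2g(\bu)^\mu+4M_nn^{-\kappa}$, and \eqref{eq:c} follows.
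\end{proof}

\section{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:faces}
Under Condition~\ref{cond:holder}, there are finite random variables $M_n\ge1$ with $M_n=O_P(1)$ for which \eqref{eq:M} holds.
\end{lemma}

\begin{proof}
Let $\tau_n=n^{-1}\wedge\min_{i\le n,\,j\le d}\rho(U_{ij})>0$. By the union bound, $\Prob(n\tau_n<s)\le2ds$ for $s\in(0,1)$. Hence $M_n=d\vee\{H_n(n\tau_n)^{-\mu}\}$ is finite and $O_P(1)$.

If $\delta_n(\bu,\bv)\ge\tau_n$, then $|\bu-\bv|\vee n^{-1}\le\delta_n(\bu,\bv)/(n\tau_n)$, and the first bound in \eqref{eq:M} follows from the definition of $H_n$. Otherwise $|\bu-\bv|<\tau_n\le1/n$, and $\bv$ arises from $\bu$ by moving some coordinates to $0$ or $1$. These moves cross no observation, so $G_n(\bu)=G_n(\bv)$. By \eqref{eq:lipC},
\[
|\alpha_n(\bu)-\alpha_n(\bv)|\le d\sqrt n\,|\bu-\bv|\le d\,|\bu-\bv|^\mu.
\]
For the second bound in \eqref{eq:M}, apply the first to $\bv^{(j)}$ and the point obtained from it by moving $v_j$ to the nearer of $0$ and $1$. At that point $\alpha_n$ vanishes.
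\end{proof}

\begin{lemma}\label{lem:lip}
Under Condition~\ref{cond:2nd}, for all $\bx,\by\in[0,1]^d$ and all $j$,
\[
\rho(x_j)\,|\dot C_j(\bx)-\dot C_j(\by)|\le(2\vee4dK)\,|\bx-\by|.
\]
\end{lemma}

\begin{proof}
If $|\bx-\by|\ge\rho(x_j)/2$, use $0\le\dot C_j\le1$. Otherwise, every point $\bm z$ of the segment from $\bx$ to $\by$ satisfies $z_j(1-z_j)\ge\rho(z_j)/2\ge\rho(x_j)/4>0$. In the interior of the segment, every non-constant coordinate $z_k$ lies in $(0,1)$, so that $|\ddot C_{jk}(\bm z)|\le4K/\rho(x_j)$. The mean value theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andrews and Pollard(1994)]{AndPol94}
Andrews, D. W. K. and D. Pollard (1994). An introduction to functional central limit theorems for dependent stochastic processes. \emph{Int. Statist. Rev.} 62, 119--132.

\bibitem[Berghaus et~al.(2017)]{BerBucVol17}
Berghaus, B., A. B\"ucher, and S. Volgushev (2017). Weak convergence of the empirical copula process with respect to weighted metrics. \emph{Bernoulli} 23, 743--772. arXiv:1411.5888.

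\bibitem[Berghaus and Segers(2018)]{BerSeg18}
Berghaus, B. and J. Segers (2018). Weak convergence of the weighted empirical beta copula process. \emph{J. Multivariate Anal.} 166, 266--281.

\bibitem[B\"ucher and Volgushev(2013)]{BucVol13}
B\"ucher, A. and S. Volgushev (2013). Empirical and sequential empirical copula processes under serial dependence. \emph{J. Multivariate Anal.} 119, 61--70.

\bibitem[Cs\"org\H{o} and Yu(1996)]{CsoYu96}
Cs\"org\H{o}, M. and H. Yu (1996). Weak approximations for quantile processes of stationary sequences. \emph{Canad. J. Statist.} 24, 403--430.

\bibitem[Dedecker et~al.(2026)]{DedKroMerWen26}
Dedecker, J., M. Kroll, F. Merlev\`ede, and M. Wendler (2026). The empirical process of strongly mixing data. arXiv:2612.26461.

\bibitem[Doukhan and Louhichi(1999)]{DouLou99}
Doukhan, P. and S. Louhichi (1999). A new weak dependence condition and applications to moment inequalities. \emph{Stochastic Process. Appl.} 84, 313--342.

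\bibitem[Fermanian et~al.(2004)]{FerRadWeg04}
Fermanian, J.-D., D. Radulovi\'c, and M. Wegkamp (2004). Weak convergence of empirical copula processes. \emph{Bernoulli} 10, 847--860.

\bibitem[Genest and Segers(2009)]{GenSeg09}
Genest, C. and J. Segers (2009). Rank-based inference for bivariate extreme-value copulas. \emph{Ann. Statist.} 37, 2990--3022.

\bibitem[Ibragimov and Linnik(1971)]{IbrLin71}
Ibragimov, I. A. and Yu. V. Linnik (1971). \emph{Independent and Stationary Sequences of Random Variables}. Groningen: Wolters-Noordhoff.

\bibitem[Kley et~al.(2016)]{KleVolDetHal16}
Kley, T., S. Volgushev, H. Dette, and M. Hallin (2016). Quantile spectral processes: asymptotic analysis and inference. \emph{Bernoulli} 22, 1770--1807.

\bibitem[Kojadinovic and Stemikovskaya(2019)]{KojSte19}
Kojadinovic, I. and K. Stemikovskaya (2019). Subsampling (weighted smooth) empirical copula processes. \emph{J. Multivariate Anal.} 173, 704--723.

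\bibitem[R\"uschendorf(1976)]{Rus76}
R\"uschendorf, L. (1976). Asymptotic distributions of multivariate rank order statistics. \emph{Ann. Statist.} 4, 912--923.

\bibitem[Segers(2012)]{Seg12}
Segers, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. \emph{Bernoulli} 18, 764--782.

\bibitem[Shao and Yu(1996)]{ShaYu96}
Shao, Q.-M. and H. Yu (1996). Weak convergence for weighted empirical processes of dependent sequences. \emph{Ann. Probab.} 24, 2098--2127.

\bibitem[Stute(1984)]{Stu84}
Stute, W. (1984). The oscillation behavior of empirical processes: the multivariate case. \emph{Ann. Probab.} 12, 361--379.

\bibitem[van~der Vaart and Wellner(1996)]{VanWel96}
van der Vaart, A. W. and J. A. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. New York: Springer.

\end{thebibliography}

\end{document}
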